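\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Min}{\mathbf{Min}}
\newcommand{\Tail}{\mathbf T}
\newcommand{\Ell}{\mathbf{Ell}}
\newcommand{\cEll}{\overline{\mathbf{Ell}}}
\newcommand{\Nod}{\mathbf{Nod}}
\newcommand{\cNod}{\overline{\mathbf{Nod}}}
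\newcommand{\bZ}{\mathbf Z}
\newcommand{\cZ}{\overline{\mathbf Z}}
\newcommand{\Gr}{\operatorname{Gr}(2,5)}
\newcommand{\kk}{\mathfrak k}

\begin{document}

\title[Chow rings in genus one by M\"obius inversion]{Integral Chow rings of compactifications of $\Mcal_{1,n\leq 6}$ by M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battistella and Di Lorenzo determined the integral Chow rings of the Gorenstein modular compactifications of $\Mcal_{1,n}$ for $n\leq 6$. Some of their relations are the output of a recursion run on a computer. We give a short proof of their theorem, which yields every relation in closed form. On each boundary stratum, the class of a singularity locus is a power of the Hodge class times a ratio of factorials, and M\"obius inversion on the lattice of partitions recovers the class from these numbers. We also reprove their results on cohomology and on Getzler's relation.
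\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Few moduli stacks of curves have a known Chow ring with integer coefficients. In genus zero, Keel presented the ring of $\Mbar_{0,n}$ in terms of boundary divisors \cite{Keel}. In genus one there are many compactifications to consider. Extending work of Smyth \cite{SmythI}, Bozlee, Kuo and Neff \cite{BKN} attach a proper Deligne--Mumford stack $\Mbar_{1,n}(Q)$ to every set $Q$ of partitions of $[n]=\{1,\ldots,n\}$ which is closed under coarsening and omits the discrete partition. These exhaust the modular compactifications by Gorenstein curves with smooth, distinct markings, and $Q=\emptyset$ gives the stack of stable curves.

Battistella and Di Lorenzo \cite{BDL} computed $A^*(\Mbar_{1,n}(Q))$ for all $Q$ and all $n\leq6$. Among their relations are the classes $[\cEll_S]$, where $\Ell_S$ is the locus of curves with an elliptic singularity whose branches divide the markings according to the partition $S$. They obtain these classes by a recursion, whose output they tabulate for $n\leq 5$. The purpose of this paper is to give a simpler proof, in which one formula takes the place of the recursion and of the tables.

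We need some notation. The letter $B$ always stands for a subset of $[n]$ with at least two elements. Two subsets \emph{overlap} if they meet and neither contains the other. A partition $P$ has $|P|$ blocks and rank $r(P)=n-|P|$, and $P\preceq R$ means that $R$ refines $P$. In that case, let $k_A$ be the number of blocks of $R$ inside $A\in P$, and set
\[u(P,R)=\prod_{A\in P}(k_A-1)!,\qquad w_P(R)=\frac{u(P,R)}{(|R|-1)!}.\]
Both numbers are zero if $R$ does not refine $P$. Let $\lambda$ be the Hodge class, and $\tau_B$ the class of the divisor of curves with a rational tail marked by $B$. For $i\neq j$ and for a partition $P$, set
\[\delta_{ij}=\sum_{B\ni i,j}\tau_B,\qquad
\delta_P=\prod_{A\in P}\ \prod_{j\in A,\ j\neq\min A}\delta_{\min A,\,j},\qquad
\tau_P=\prod_{A\in P,\ |A|\geq2}\tau_A.\]
Finally, an integer-valued function $f$ on the partitions with at most five blocks determines a homogeneous polynomial of each degree $d$:
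\begin{equation}\label{eq:bracket}
\langle f\rangle_d=\sum_{r(P)\leq d}\ \sum_{|R|\leq5}(-1)^{r(R)}\,u(P,R)\,f(R)\;\lambda^{d-r(P)}\,\delta_P.
\end{equation}

\begin{theorem*}
Let $n\leq6$ and $X=\Mbar_{1,n}(Q)$.
\begin{enumerate}
\item For $n\leq5$, the ring $A^*(X)$ is the quotient of $\ZZ[\lambda,\{\tau_B\}]$ by the relations
\begin{align*}
&\tau_B\tau_{B'}&&\text{for $B$ and $B'$ overlapping,}\tag{R1}\\
&\tau_B(\lambda+\delta_{ij})&&\text{for $i,j\in B$,}\tag{R2}\\
&\tau_P&&\text{for $P\in Q$,}\tag{R3}\\
&[\cEll_S]&&\text{for $S\notin Q$,}\tag{R4}
\end{align*}
and $[\cEll_S]=\langle24\,w_S\rangle_{|S|+1}$.
\item For $n=6$ there is one more generator $\nu$, of degree $2$. It is the class of the closure of the locus of cycles of two rational curves, marked by the blocks of $S_0=\{\{1,2,3,4\},\{5,6\}\}$. The relations are \textup{(R1)--(R4)}, with $|S|\leq5$ in \textup{(R4)}, together with
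\begin{align*}
&\tau_B(\nu-\nu_{ij})\qquad\text{for $i,j\in B$,}\tag{R5}\\
&(\lambda^4-\lambda^2\nu-\nu^2)^\sharp,\qquad(\lambda^5-3\lambda^3\nu+2\lambda\nu^2)^\sharp,\tag{R6}
\end{align*}
and $[\cEll_S]=\langle24\,w_S\rangle_{|S|+1}+E_S^\sharp$. Here $\nu_{ij}$ and the operation $\sharp$ are written in terms of \eqref{eq:bracket} in Definition~\ref{def:six}, and the polynomials $E_S(\lambda,\nu)$ are listed in Proposition~\ref{prop:grass}.
\item The stack $X$ has the Chow--K\"unneth generation property. The cycle class map $A^*(X)\otimes\QQ_\ell\to H^*_{\textup{\'et}}(X_{\bar k},\QQ_\ell)$ is an isomorphism, and $X$ has polynomial point count.
\item For $n=4$, Getzler's cycle $G$ satisfies $G+12\lambda^2=0$ in $A^2(X)$. The class $G$ has order exactly $2$ if $Q=\emptyset$, and infinite order otherwise.
\end{enumerate}
\end{theorem*}

Apart from the closed formulae, this is the main theorem of \cite{BDL}. Remark~\ref{rem:compare} derives the relations in the form given there.

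\subsection{Strategy of proof}
All the $\Mbar_{1,n}(Q)$ are open in one smooth Artin stack $\Gcal$. It has a stratum $\Tail_P$ for each partition $P$, recording which markings share a rational tail. A class on $\Gcal$ is determined by its restrictions to the strata, and the argument that shows this also shows when a list of relations is complete (Proposition~\ref{prop:criterion}). Two observations then do the computing.

First, $[\cEll_S]$ restricts to $24\,w_S(P)\lambda^{|S|+1}$ on $\Tail_P$ whenever $|P|\leq5$. To see this we integrate the log canonical class along the universal curve. Adding an $(m+1)$-st marking to a branch which already carries $a$ markings multiplies the coefficient by $a/m$, and the factorials result (Proposition~\ref{prop:factorials}).

Second, a class of degree $d$ which restricts to $f(P)\lambda^d$ on each $\Tail_P$ equals $\langle f\rangle_d$ (Proposition~\ref{prop:moebius}). The reason is that $\delta_{ij}$ restricts to $-\lambda$ or to $0$, according as $i$ and $j$ share a block of $P$ or not. Finding a polynomial with prescribed restrictions is therefore a M\"obius inversion.

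\subsection{Relation to previous work}
For rational coefficients, see \cite{Belorousski,Getzler,Pand,Petersen}. Integrally, $\Mbar_{1,1}$ was treated in \cite{EG}, $\Mbar_{1,2}$ in \cite{DLPV,Inchiostro}, $\Mbar_{1,3}$ in \cite{Bishop}, and Smyth's spaces with $n\leq4$ in \cite{BDL1}. The only proof of the full theorem that we know of is in \cite{BDL}. The later paper \cite{BDP} studies the good moduli spaces of open substacks of the same Artin stack.

Our framework is that of \cite{BDL}: the stack $\Gcal$, its strata and their Chow rings, the final excision, and the route to part (3). Proposition~\ref{prop:criterion} condenses their use of the patching lemma of \cite{DLV}, whose underlying idea goes back to Atiyah and Bott \cite{AB}. Like them, we rely on the theorems of Keel and of Lekili--Polishchuk \cite{LP}. No result of \cite{BDL} is assumed.

What is new is the pair of observations above. The first replaces the separate analyses for each $n$ in \cite[\S3]{BDL}, including the coordinate calculations for $n=3,4$ and the study of lines and conics on $\Gr$. The second replaces both recursive lifting constructions of \cite[\S4]{BDL} and the computer calculation. We also dispense with Smyth's compactified moduli of attaching data. The ingredients of the two observations are classical. The first uses the mechanism of the dilaton equation, and the second uses the M\"obius function of the partition lattice \cite{Rota}. The $\delta_{ij}$ play the part of the diagonals in \cite{FM}, and Tavakol \cite{Tavakol} has rewritten Getzler's relation in terms of diagonals for curves of compact type.

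\subsection{Organization of the paper}
Section~\ref{sec:curves} collects the geometry that we need. Section~\ref{sec:minimal} computes the singularity classes for curves without tails, and Section~\ref{sec:G} extends them to $\Gcal$ and presents $A^*(\Gcal)$. The theorem is deduced in Section~\ref{sec:Q}.

\subsection{Conventions}
The base field $k$ has characteristic other than $2$ and $3$, the prime $\ell$ is invertible in $k$, and $n\leq6$. Curves are projective, reduced and connected, and their markings are smooth and distinct. Chow groups of quotient stacks are those of \cite{EG}. Loci carry the reduced structure, and indices $i,j$ are distinct.

\section{Gorenstein curves of genus one and their strata}\label{sec:curves}

\subsection{Cores and levels}
A Gorenstein curve $C$ of arithmetic genus one consists of a \emph{core} $Z$, with $\omega_Z\simeq\mathcal O_Z$, and of trees of smooth rational curves attached to $Z$ at nodes. The core is a smooth curve, or a cycle of $s\geq1$ rational curves with $s$ nodes, or a union of $s\geq1$ rational curves through an elliptic $s$-fold point \cite[\S3.1 and Appendix A]{SmythI}.

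Let $\Gcal_{1,n}$ be the stack of such curves with $n$ markings for which $\omega^{\log}=\omega_C(\sum p_i)$ is ample. Ampleness means that the trees are stable and that each component of $Z$ carries a marking or a tree. The stack is open in the stack of all pointed curves, and it is of finite type because the number of components is bounded \cite[Appendix B]{SmythT}. A fixed power of $\omega^{\log}$ embeds all its curves, so it is a quotient stack.

Collapse each tree to its point of attachment. The \emph{core level} of $C$ is the partition that groups the markings landing on the same point of $Z$. The \emph{component partition} groups those landing on the same component of $Z$. It is coarser than the core level, and it has one block for each component. We consider the following loci:
\begin{itemize}
\item $D_B$, where some node cuts off a genus zero subcurve marked exactly by $B$;
\item $\Tail_P$, where the core level is $P$;
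\item $\Ell_S$, where $Z$ has an elliptic singularity and the component partition is $S$;
\item $\Nod_S$, for $|S|\leq2$, where $Z$ is a cycle and the component partition is $S$.
\end{itemize}

In a family, the separating nodes form an open and closed part of the relative singular locus. Openness follows from the deformation theory of a node. Closedness holds because they are the singular points at which a generator of $H^0(\omega_C)$ vanishes. So $D_B$ is closed, and \emph{the core level can only get coarser under specialisation}. On the other hand, \emph{the component partition can only get finer}. Indeed, two markings share a block when they lie in the same connected component of $C\smallsetminus\operatorname{Sing}Z$, and this is an open condition \cite[15.6.5]{EGA}. As being nodal is open too, $\bigcup_{S'\succeq S}\Ell_{S'}$ is closed.

The proper Deligne--Mumford stack of \cite[Definition 1.7 and Theorem 1.8]{BKN} is
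\begin{equation}\label{eq:Q}
\Mbar_{1,n}(Q)=\Gcal_{1,n}\smallsetminus\Big(\bigcup_{P\in Q}\Tail_P\ \cup\ \bigcup_{S\notin Q}\Ell_S\Big).
\end{equation}
That definition imposes a level condition on every genus one subcurve, but it suffices to test the core, whose level is the coarsest. It also forbids infinitesimal automorphisms. In $\Gcal_{1,n}$ these occur only on the loci $\Tail_S\cap\Ell_S$ \cite[\S2.1]{SmythI}, which \eqref{eq:Q} removes.

\subsection{Minimal curves}
A curve is \emph{minimal} if it equals its core. Let $U_m$ parametrise minimal curves in $\Gcal_{1,m}$ together with a generator of $H^0(\omega_C)$. The group $\Gm$ rescales the generator, and a function of weight $d$ on $U_m$ is a section of the $d$-th power of the Hodge bundle.

\begin{theorem}[{\cite[Proposition 1.1.5, Theorems 1.4.2 and 1.5.7, \S1.7]{LP}}]\label{thm:LP}\leavevmode
\begin{enumerate}
\item For $m=1,\ldots,5$ we have $U_m\simeq\Aaff^{m+1}$, with respective weights
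\[(4,6),\quad(2,3,4),\quad(1,2,2,3),\quad(1,1,1,2,2),\quad(1,1,1,1,1,1).\]
The scheme $U_6$ is the cone over $\Gr\subset\mathbb P^9$. In each case the origin is the only point whose curve has an elliptic $m$-fold point.
\item Let $C_m\to U_m$ be the universal curve with its markings removed. Then $C_1$ is given by $y^2=x^3+ax+b$, and $C_2$ by $(y-x^2)(y-a)=bx+c$, where $a,b,c$ are the coordinates in order of weight.
\item Taking a smooth point of a fibre as a new marking extends to an equivariant isomorphism $C_m\simeq U_{m+1}$.
\end{enumerate}
\end{theorem}

The cited proposition covers (3) for $m\geq3$. For $m\leq2$ both sides are affine spaces, by (1) and (2). They agree once we remove the singular points of fibres from $C_m$, and from $U_{m+1}$ the reducible curves on which $p_{m+1}$ is alone on its component. Both loci have codimension at least two, so the isomorphism extends.

We set $\Gcal=\Gcal_{1,n}$ for $n\leq5$. For $n=6$ we let $\Gcal$ be the complement of the closed point given by the origin of $U_6$. Then $\Gcal$ contains every $\Mbar_{1,n}(Q)$, and from now on all loci are taken inside it. Accordingly we write $\Min_m=[U_m/\Gm]$ for $m\leq5$, with Chow ring $\ZZ[\lambda]$, and $\Min_6=\Gr$, where $\lambda$ is the Pl\"ucker class. Gluing trees to the core gives
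\begin{equation}\label{eq:stratum}
\Tail_P\simeq\Min_{|P|}\times M_P,\qquad M_P=\prod_{A\in P,\ |A|\geq2}\Mbar_{0,A\cup\{\star\}}.
\end{equation}

\begin{lemma}\label{lem:loci}
Let $S$ be a partition of $[m]$ with $s\leq5$ blocks. Then $\Ell_S\cap\Min_m$ has codimension $s+1$ and is open in a vector bundle over $B\Gm$. If $s\leq2$, then $\Nod_S\cap\Min_m$ is irreducible of codimension $s$.
\end{lemma}
\begin{proof}
Suppose that $S$ is discrete. The elliptic locus is the origin of $U_s$. The nodal locus is the complement of the origin in
\begin{equation}\label{eq:nodal}
\{4a^3+27b^2=0\}\subset U_1\qquad\text{or}\qquad\{b=c=0\}\subset U_2.
\end{equation}
Indeed, a fibre of $C_2$ is reducible when its discriminant $(x^2-a)^2+4(bx+c)$ is a square, that is, when $b=c=0$.

In general, keep one marking from each block and forget the others. This exhibits our locus, over the one just described, as the space of $m-s$ further distinct smooth points on prescribed components. The projection is smooth with irreducible fibres. In the elliptic case the base is $B\Gm$, and the smooth part of each component is an affine line on which $\Gm$ acts linearly, with the retained marking as origin.
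\end{proof}

\subsection{Transversality}
Below, $\bZ_S$ stands for either $\Ell_S$ or $\Nod_S$.

\begin{lemma}\label{lem:transverse}
The stack $\Gcal$ is smooth, the $D_B$ are smooth divisors with normal crossings, and $\cZ_S$ is irreducible. Let $D$ be an intersection of $t\geq0$ distinct divisors $D_B$. Then the scheme-theoretic intersection $\cZ_S\cap D$ is generically reduced of pure codimension $t$ in $\cZ_S$. Its generic points lie in $\bZ_S$ and on no further $D_B$.
\end{lemma}
\begin{proof}
We may take $k$ algebraically closed. Let $C$ be a curve with $e$ separating nodes, and let $V$ be the product of the bases of versal deformations of the singular points of its core. Deformations of a reduced pointed curve map smoothly to deformations of its singular points \cite[Lemma 2.1]{SmythII}. (The proof uses only the vanishing of $H^2$ on a curve and of $H^1$ on a finite scheme, so it works in any characteristic.) Hence a smooth chart of $\Gcal$ at $C$ maps smoothly to $V\times\Aaff^e$. The singularities of the core are pulled back from $V$, and the coordinates of $\Aaff^e$ cut out the $D_B$ through $C$. Applying this to the core of $C$, viewed as a point of the smooth stack $\Min_{|P|}$, shows that $V$ is smooth. The first two claims follow.

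Let $\bZ$ be the union of the $\bZ_S$ with a fixed number of blocks. Membership in $\bZ$ depends only on the singularities of the core, so $\bZ$ and $\cZ$ are pulled back from $V$. Therefore $\cZ\cap D$ is reduced of codimension $t$ in $\cZ$, and its generic points lie in $\bZ$ and on no further $D_B$.

The component partition only gets finer under specialisation, so $\cZ_S\cap\bZ=\bZ_S$. The case $t=0$ and Lemma~\ref{lem:loci} now show that the $\cZ_S$ are the irreducible components of $\cZ$, all of the same dimension. A component of $\cZ_S\cap D$ has codimension at most $t$, so it is a component of $\cZ\cap D$. Its generic point thus lies in $\bZ_S$, and near that point $\cZ_S=\cZ$.
\end{proof}

\section{Singularity classes on the stack of minimal curves}\label{sec:minimal}
For a partition $S$ of $[m]$ with at most five blocks, write $E_S$ and $N_S$ for the restrictions of $[\cEll_S]$ and $[\cNod_S]$ to $\Min_m$.

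\begin{proposition}\label{prop:factorials}
Put $w=\prod_{A\in S}(|A|-1)!\,/\,(m-1)!$. For $m\leq5$ we have
\[E_S=24\,w\,\lambda^{|S|+1},\qquad N_S=12\,w\,\lambda^{|S|}.\]
For $m=6$, the two sides of each equation have the same Pl\"ucker degree.
\end{proposition}
\begin{proof}
For $\xi\in A^d(\Min_m)$, define $c(\xi)$ by $\xi=c(\xi)\lambda^d$ if $m\leq5$, and by $c(\xi)=\deg(\xi)/5$ if $m=6$. As $\Gr$ has degree $5$, the claim is that $c(E_S)=24w$ and $c(N_S)=12w$.

Let $S$ be discrete. Then $c(E_S)$ is the product of the weights of $U_m$. These products are $24,24,12,4,1$, that is, $24/(m-1)!$. The equations \eqref{eq:nodal} give $c(N_S)=12$ in both cases.

Now let $m\leq5$, and let $\pi\colon\mathcal C\to\Min_m$ be the proper universal curve. Since $\omega^{\log}$ is trivial along the markings, the map
\[\Phi(\xi)=\pi_*\big(c_1(\omega^{\log})\cap\xi\big)\]
kills every class supported on them. By excision and Theorem~\ref{thm:LP}(3), it descends to a $\ZZ[\lambda]$-linear map $A_*([U_{m+1}/\Gm])\to\ZZ[\lambda]$, with $\Phi(1)=m$. Hence
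\[\Phi(\xi)=m\,c(\xi)\,\lambda^d\qquad\text{for }\xi\in A^d(\Min_{m+1}),\ d\leq6.\]
For $m=5$ this needs a word: removing the origin of $U_6$ does not affect codimension $\leq6$, and we apply $\Phi$ to the identity $5\lambda^{6-d}\xi=\deg(\xi)\lambda^6$.

Let $S'$ be obtained from $S$ by adding $m+1$ to the block $A$. The closure in $\mathcal C$ of $\bZ_{S'}\cap\Min_{m+1}$ maps onto $\cZ_S\cap\Min_m$. Its generic fibre is the component marked by $A$, on which $\omega^{\log}$ has degree $|A|$. So $\Phi(E_{S'})=|A|\,E_S$, which gives
\[c(E_{S'})=\frac{|A|}{m}\,c(E_S),\]
and likewise for $N_{S'}$. The number $w$ obeys the same recursion, and up to renumbering every partition arises from a discrete one by such steps.
\end{proof}

\begin{corollary}\label{cor:restrict}
If $|P|\leq5$, then $[\cEll_S]|_{\Tail_P}=24\,w_S(P)\lambda^{|S|+1}$ and $[\cNod_S]|_{\Tail_P}=12\,w_S(P)\lambda^{|S|}$.
\end{corollary}
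\begin{proof}
The stratum $\Tail_P$ is open in the intersection of the $D_A$ with $A\in P$, $|A|\geq2$. By Lemma~\ref{lem:transverse}, the restriction of $[\cZ_S]$ is the class of the closure of $\bZ_S\cap\Tail_P$. This locus is empty unless $S\preceq P$. In that case it is $(\bZ_{S/P}\cap\Min_{|P|})\times M_P$, where $S/P$ is the partition induced on the blocks of $P$. Apply Proposition~\ref{prop:factorials} to $S/P$.
\end{proof}

On the Grassmannian, the degrees leave little freedom. We use standard Schubert calculus \cite[Chapters 4 and 5]{3264}. With $\lambda=\sigma_1$ and $\nu=\sigma_2$,
\[A^*(\Gr)=\ZZ[\lambda,\nu]/(F_4,F_5),\qquad F_4=\lambda^4-\lambda^2\nu-\nu^2,\quad F_5=\lambda^5-3\lambda^3\nu+2\lambda\nu^2.\]
Effective classes are non-negative combinations of Schubert classes. The classes $\sigma_2,\sigma_{1,1},\sigma_{2,1}$ have degrees $3,2,2$, and the other Schubert classes of codimension $\geq3$ have degree $1$. Pieri's rule gives
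\[\lambda^3-\lambda\nu=\sigma_{2,1},\quad\nu^2=\sigma_{3,1}+\sigma_{2,2},\quad\lambda^2\nu=2\sigma_{3,1}+\sigma_{2,2},\quad\lambda^4=3\sigma_{3,1}+2\sigma_{2,2},\quad\nu^3=\sigma_{3,3}.\]

\begin{proposition}\label{prop:grass}
For $m=6$, the classes $E_S$ and $N_S$ depend only on the sizes of the blocks of $S$. Indexing them by these sizes, we have $N_{42}=\nu$, $E_6=24\lambda^2$, and
\begin{align*}
E_{51}&=6\lambda^3-2\lambda\nu,&E_{42}&=2\lambda\nu,&E_{33}&=2\lambda^3-2\lambda\nu,\\
E_{411}&=2\lambda^2\nu,&E_{321}&=\nu^2,&E_{222}&=\lambda^2\nu-\nu^2,\\
E_{3111}&=\lambda\nu^2,&E_{2211}&=\lambda^3\nu-\lambda\nu^2,&E_{21111}&=\nu^3.
\end{align*}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:factorials}, $E_S$ has degree $\prod(|A|-1)!$, and $N_S$ has half that degree. This settles the last row. The effective classes $N_{42}$ and $N_{33}$ have degrees $3$ and $2$, so they are $\sigma_2$ and $\sigma_{1,1}$, whatever the labelling. Thus renumbering the markings fixes $\nu$ as well as $\lambda$, and acts trivially on the Chow ring.

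Flat pullback from $\Min_5$ sends $E_S$ to the sum of the $E_{S'}$ over the blocks $A\in S$. So $E_6=24\lambda^2$ and
\[E_{51}+E_{42}=6\lambda^3,\quad E_{42}+E_{33}=2\lambda^3,\quad E_{411}+2E_{321}=2\lambda^4,\quad 2E_{321}+E_{222}=\lambda^4.\]
It remains to find $E_{222}$ and $E_{33}$. The first is effective of degree $1$ and congruent to $\lambda^4$ modulo $2$, so it is $\sigma_{3,1}$.

For the second, let $S$ have type $(3,3)$. A tacnode deforms to two nodes, as in \eqref{eq:nodal}, so $\cEll_S\subset\cNod_S$. A general Schubert variety of class $\sigma_3$ meets $\cNod_S$ properly \cite{Kleiman}, and $\sigma_3\sigma_{1,1}=0$, so the two are disjoint. Hence $\sigma_3E_{33}=0$, and $E_{33}$ is a multiple of $\sigma_{2,1}$. Its degree is $4$, so $E_{33}=2\sigma_{2,1}$.
\end{proof}

\section{The integral Chow ring of $\Gcal$}\label{sec:G}
Let $\Lambda$ be the polynomial ring over $\ZZ$ in $\lambda$, the $\tau_B$ and, if $n=6$, $\nu$. It maps to $A^*(\Gcal)$ by $\tau_B\mapsto[D_B]$ and $\nu\mapsto[\cNod_{S_0}]$. The latter class extends $\sigma_2$, by Proposition~\ref{prop:grass}. By Lemma~\ref{lem:transverse}, $\tau_P$ maps to $[\overline{\Tail}_P]$. Let $J_m\subset\Lambda$ be the ideal generated by the $\tau_P$ with $|P|\leq m$, so that $J_0=0$ and $J_n=\Lambda$.

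\subsection{Restriction to the strata}
The ring $A^*(\Mbar_{0,A\cup\{\star\}})$ is generated by the boundary divisors $d_B$ with $B\subsetneq A$. The relations say that $d_Bd_{B'}=0$ for overlapping subsets, and that
\[\psi_A=\sum_{i,j\in B\subsetneq A}d_B\]
is independent of $i,j\in A$. Moreover, the K\"unneth formula holds for these spaces \cite[Theorems 1 and 2]{Keel}. The class $\psi_A$ is the cotangent class at $\star$, and $\int\psi_A^{|A|-2}=1$ \cite[\S1]{Kock}.

For $|P|\leq5$ we have $A^*(\Tail_P)=A^*(M_P)[\lambda]$ by \eqref{eq:stratum}. The class $\tau_B$ restricts to $0$ if $B$ lies in no block of $P$, and to $d_B$ if $B$ lies strictly inside a block. If $B$ is a block, it restricts to $-\lambda-\psi_B$. Indeed, the normal bundle of $D_B$ is the product of the two tangent lines at the node, and the cotangent line of the core is the Hodge line because $\omega_Z$ is trivial. It follows that
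\begin{equation}\label{eq:delta}
\delta_{ij}|_{\Tail_P}=\begin{cases}-\lambda&\text{if $i$ and $j$ share a block of $P$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
It also follows that the generators of $J_{|P|}$ vanish on $\Tail_P$, except for $\tau_P$, which restricts to
\[e_P=\prod_{A\in P,\ |A|\geq2}(-\lambda-\psi_A).\]
Up to sign $e_P$ is monic in $\lambda$, so it is not a zero-divisor. These statements hold trivially for $|P|=6$, where $e_P=1$.

\begin{lemma}\label{lem:kernel}
The map $\Lambda\to A^*(\Tail_P)$ is surjective. If $|P|=6$, its kernel $\kk_P$ is $J_5+(F_4,F_5)$. If $|P|\leq5$, then $\kk_P$ is generated by
\begin{enumerate}
\item[(a)] the $\tau_B$ with $B$ contained in no block of $P$;
\item[(b)] the products $\tau_B\tau_{B'}$ for overlapping subsets;
\item[(c)] the $\lambda+\delta_{ij}$ with $i,j$ in a common block of $P$;
\item[(d)] if $n=6$, any one element of $\kk_P$ of the form $\nu-y$, with $y\in\ZZ[\lambda,\{\tau_B\}]$.
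\end{enumerate}
\end{lemma}
\begin{proof}
The case $|P|=6$ is the presentation of $A^*(\Gr)$. Otherwise, (d) eliminates $\nu$. Modulo (a), the elements (c) for a block $A$ say that $\tau_A=-\lambda-\sum_{i,j\in B\subsetneq A}\tau_B$ for all $i,j\in A$. Eliminating each $\tau_A$ leaves Keel's presentation of $A^*(M_P)[\lambda]$.
\end{proof}

\subsection{Detecting classes on the strata}
We use the excision sequence in the following form.
\begin{quote}
$(\dagger)$ Let $Y\subset\Gcal$ be closed, with a finite filtration by closed substacks whose successive differences $Y_\alpha$ are irreducible. If $[Y_\alpha]$ generates the $\Lambda$-module $A_*(Y_\alpha)$ for every $\alpha$, then the $[\overline Y_\alpha]$ generate the $\Lambda$-module $A_*(Y)$.
\end{quote}
By Lemma~\ref{lem:kernel}, this applies to every closed union of strata $\Tail_P$. So $\Lambda\to A^*(\Gcal)$ is surjective, and the image of $J_m$ consists of the classes supported on $\bigcup_{|P|\leq m}\Tail_P$.

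\begin{proposition}\label{prop:criterion}
Let $I\subset\Lambda$ be an ideal which maps to zero in $A^*(\Gcal)$, and suppose that
\begin{equation}\label{eq:criterion}
\tau_P\,\kk_P\subset I+J_{|P|-1}\qquad\text{for every }P.
\end{equation}
If $x\in\Lambda$ vanishes on every $\Tail_P$ with $|P|>m$, then $x\in I+J_m$. In particular $A^*(\Gcal)=\Lambda/I$.
\end{proposition}
\begin{proof}
Certainly $x\in I+J_n$. Suppose that $x\in I+J_s$ with $s>m$, and write $x\equiv\sum_{|P|=s}\tau_Py_P$ modulo $I+J_{s-1}$. Restricting to $\Tail_P$ gives $e_P\,y_P=0$, so $y_P\in\kk_P$. By \eqref{eq:criterion}, $x\in I+J_{s-1}$. The last statement follows from the case $m=0$.
\end{proof}

\begin{corollary}\label{cor:detect}
A class on $\Gcal$ which vanishes on every $\Tail_P$ with $|P|>m$ lies in the image of $J_m$. A class which vanishes on all strata is zero.
\end{corollary}
\begin{proof}
For $y\in\kk_P$, the class $\tau_Py$ is supported on $\overline{\Tail}_P\smallsetminus\Tail_P$, by excision. So the ideal of all relations satisfies \eqref{eq:criterion}.
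\end{proof}

\subsection{M\"obius inversion}

\begin{proposition}\label{prop:moebius}
Let $\alpha\in A^d(\Gcal)$ restrict to $f(P)\lambda^d$, with $f(P)\in\ZZ$, on every $\Tail_P$ with $|P|\leq5$. If $n=6$, assume also that $\alpha$ vanishes on $\Min_6$. Then $\alpha=\langle f\rangle_d$.
\end{proposition}
\begin{proof}
If $n=6$, extend $f$ by zero to the discrete partition. The M\"obius function of the partition lattice is $\mu(P,R)=(-1)^{r(P)-r(R)}u(P,R)$ \cite{Rota}. By \eqref{eq:delta}, the monomial $\lambda^{d-r(P)}\delta_P$ restricts on $\Tail_{P_0}$ to $(-1)^{r(P)}\lambda^d$ if $P_0\preceq P$, and to zero otherwise. If $r(P_0)\leq d$, then every $P\succeq P_0$ occurs in \eqref{eq:bracket}, and
\[\langle f\rangle_d|_{\Tail_{P_0}}=\lambda^d\sum_Rf(R)\sum_{P_0\preceq P\preceq R}\mu(P,R)=f(P_0)\lambda^d.\]
So $\alpha-\langle f\rangle_d$ restricts to an integer multiple of $\lambda^d$ on every stratum, and to zero on those of rank at most $d$.

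Suppose that it restricts to $c\lambda^d\neq0$ on some $\Tail_P$, and choose such a $P$ with $|P|$ maximal. Then $r(P)>d$. By Corollary~\ref{cor:detect}, $c\lambda^d=e_P\,y$ for some $y\in A^*(M_P)[\lambda]$. Invert $\lambda$, expand $e_P^{-1}$ in the nilpotent classes $\psi_A$, and integrate over $M_P$:
\[\int_{M_P}y=c\lambda^d\prod_{A\in P,\ |A|\geq2}\int\frac1{-\lambda-\psi_A}=c\lambda^d\prod_{A\in P}(-\lambda)^{1-|A|}=\pm c\,\lambda^{d-r(P)}.\]
The left side is a polynomial in $\lambda$ and the right side is not. Hence all restrictions vanish, and Corollary~\ref{cor:detect} concludes the proof.
\end{proof}

Combining this with Corollary~\ref{cor:restrict} gives the classes we want.

\begin{corollary}\label{cor:classes}
For $n\leq5$ we have $[\cEll_S]=\langle24\,w_S\rangle_{|S|+1}$ and $[\cNod_S]=\langle12\,w_S\rangle_{|S|}$.\qed
\end{corollary}

\begin{example}
For $n=3$ the formula gives $[\cEll_{123}]=24\lambda^2$ and
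\begin{align*}
[\cEll_{1|23}]&=12\lambda^2(\lambda+\delta_{12}+\delta_{13}-\delta_{23}),\\
[\cEll_{1|2|3}]&=12\lambda^2\big(\lambda^2+\lambda(\delta_{12}+\delta_{13}+\delta_{23})+2\delta_{12}\delta_{13}\big).
\end{align*}
Modulo (R1) and (R2) we have $\delta_{12}\delta_{13}=\tau_{123}(\tau_{12}-\lambda)$, so these agree with the entries for $n=3$ in \cite[Appendix A]{BDL}.
\end{example}

\begin{definition}\label{def:six}
Let $n=6$ and $g=12\,w_{S_0}$, so that $\nu|_{\Tail_P}=g(P)\lambda^2$ for $|P|\leq5$. For $F\in\ZZ[\lambda,\nu]$ homogeneous of degree $d$, set
\[F^\sharp=F-\langle F(1,g)\rangle_d.\]
If $i$ and $j$ lie in different blocks of $S_0$, set $\nu_{ij}=0$. Otherwise, let $S_0'$ be $S_0$ with $j$ deleted, and let $\nu_{ij}$ be $\langle12\,w_{S_0'}\rangle_2$, formed for the five markings other than $j$. We read it in $\Lambda$ as a polynomial in $\lambda$ and the $\delta_{ab}$ with $a,b\neq j$.
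\end{definition}

\begin{corollary}\label{cor:six}
Let $n=6$. In $A^*(\Gcal)$ we have $F_4^\sharp=F_5^\sharp=0$ and $[\cEll_S]=\langle24\,w_S\rangle_{|S|+1}+E_S^\sharp$. Moreover, $\nu-\nu_{ij}\in\kk_P$ whenever $i$ and $j$ share a block of $P$.
\end{corollary}
\begin{proof}
For the equalities, apply Proposition~\ref{prop:moebius} to $F_4$, $F_5$ and $[\cEll_S]-E_S(\lambda,\nu)$.

Let $i,j$ share a block of $P$. If $S_0$ separates them, then $g(P)=0$ and $\nu_{ij}=0$. Otherwise, let $P'$ be $P$ with $j$ deleted. By \eqref{eq:delta}, restricting $\nu_{ij}$ to $\Tail_P$ is the same substitution as restricting $\langle12\,w_{S_0'}\rangle_2$ to $\Tail_{P'}\subset\Gcal_{1,5}$. By Corollaries~\ref{cor:classes} and~\ref{cor:restrict}, the result is $12\,w_{S_0'}(P')\lambda^2=g(P)\lambda^2$.
\end{proof}

\subsection{The presentation}

\begin{theorem}\label{thm:G}
The ring $A^*(\Gcal)$ is the quotient of $\Lambda$ by \textup{(R1)}, \textup{(R2)} and, if $n=6$, \textup{(R5)}, \textup{(R6)}.
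\end{theorem}
\begin{proof}
The relations hold. For (R1), the two divisors are disjoint. In (R2) and (R5), one of the two factors vanishes on each stratum, so Corollary~\ref{cor:detect} applies. Corollary~\ref{cor:six} gives (R6).

Let $I$ be the ideal that they generate. We check \eqref{eq:criterion} on the generators of Lemma~\ref{lem:kernel}. If $|P|=6$, note that $F^\sharp\equiv F$ modulo $J_5$, because for $n=6$ the discrete partition contributes no term to \eqref{eq:bracket}.

Now let $|P|\leq5$, and take some $\nu-\nu_{ij}$ as the generator (d). Multiplying (b), (c) and (d) by $\tau_P$ gives multiples of (R1), (R2) and (R5). Finally, let $B$ be contained in no block of $P$. If $B$ overlaps a block, then $\tau_P\tau_B$ is a multiple of (R1). If not, then $B$ is a union of at least two blocks. Merging these gives a partition $P'$ such that $\tau_{P'}$ divides $\tau_P\tau_B$, so $\tau_P\tau_B\in J_{|P|-1}$.
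\end{proof}

\section{The compactifications $\Mbar_{1,n\leq6}(Q)$}\label{sec:Q}

\subsection{The integral Chow ring}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of the theorem]
By \eqref{eq:Q} and excision, $A^*(X)$ is the quotient of $A^*(\Gcal)$ by the classes supported on the two closed substacks $\bigcup_{P\in Q}\Tail_P$ and $\bigcup_{S\notin Q}\Ell_S$. By $(\dagger)$, the first contributes the ideal generated by (R3).

Divide each $\Ell_S$ into pieces $Y_{S,\mathcal N}$, according to the set $\mathcal N$ of those $B$ for which the curve lies on $D_B$. A specialisation that leaves a piece increases $|S|+|\mathcal N|$, so the pieces with $S\notin Q$ filter the second substack. A non-empty piece is the product of a locus $\Ell_{S/P}\cap\Min_{|P|}$ with spaces $\Mcal_{0,v}$ of smooth rational curves. By Lemma~\ref{lem:loci}, it is open in a vector bundle over $B\Gm$. Its fundamental class therefore generates its Chow group over $\ZZ[\lambda]$. By Lemma~\ref{lem:transverse},
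\[[\overline Y_{S,\mathcal N}]=[\cEll_S]\prod_{B\in\mathcal N}\tau_B.\]
So, by $(\dagger)$, the second substack contributes the ideal generated by (R4). Theorem~\ref{thm:G} and Corollaries~\ref{cor:classes} and~\ref{cor:six} complete the proof.
\end{proof}

\begin{remark}\label{rem:compare}
We recover the relations in the form of \cite[Theorem 5.1]{BDL}. (In the introduction of that paper, the conditions $\in Q$ and $\notin Q$ appear interchanged.) Their monomial relations are the multiples of (R1) together with (R3), and their relations $N(B)$ are (R2). Their relations $K_1$ are
\[\tau_B(\delta_{ij}-\delta_{ih})\qquad\text{and}\qquad\tau_B(\delta_{ij}+\delta_{hk}-\delta_{ih}-\delta_{jk}),\]
which follow from (R2).

For $n=6$, their lifting construction produces two relations in $A^*(\Gcal)$ congruent to $F_4$ and $F_5$ modulo $J_5$. It also produces relations $A(P)$ congruent to $\tau_P(\nu-g(P)\lambda^2)$ modulo $J_{|P|-1}$. Any relations of this shape serve in the verification of \eqref{eq:criterion}, in place of (R6) and of $\tau_P(\nu-\nu_{ij})$ respectively. Make this replacement for $P\notin Q$. For $P\in Q$, the relation $\tau_P(\nu-\nu_{ij})$ is already a multiple of (R3). This gives their presentation, for every choice of lifts.
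\end{remark}

\subsection{Cohomology and point count}
A stack $X$ has the \emph{Chow--K\"unneth generation property} if $A_*(X)_\QQ\otimes A_*(Y)_\QQ\to A_*(X\times Y)_\QQ$ is surjective for every $Y$ of finite type which is stratified by quotient stacks. The property holds for $B\Gm$ and for Grassmannians. It passes to vector bundles, to open substacks, and from the pieces of a stratification to their union \cite[\S3]{CL}.

\begin{proof}[Proof of part \textup{(3)}]
Stratify $\Gcal$ by the set of divisors $D_B$ on which a curve lies. Each piece is a product of some $\Min_m$ with spaces $\Mcal_{0,v}$. So it is either $\Gr$ or open in a vector bundle over $B\Gm$. Hence $\Gcal$ and $X$ have the property.

The rest is a standard argument \cite[Lemma 3.11]{CL}. The stack $X$ is smooth, proper and Deligne--Mumford, and the class of its diagonal is rationally a sum $\sum a_i\times b_i$. Thus $x=\sum(\int_Xx\,a_i)\,b_i$ for every class $x$, in the Chow ring or in cohomology. In cohomology this shows that the cycle class map is surjective. In the Chow ring it shows injectivity, since degrees can be computed in cohomology.

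Over $\mathbb F_q$, with $q$ prime to $6$, the odd cohomology therefore vanishes and Frobenius acts on $H^{2i}$ by $q^i$. The trace formula \cite{Behrend} gives $\#X(\mathbb F_q)=\sum_iq^i\operatorname{rk}A^i(X)$. By parts (1) and (2), the ranks do not depend on $q$.
\end{proof}

\subsection{Getzler's relation}
Let $n=4$. Put $t_a=\sum_{|B|=a}\tau_B$ for $a=2,3,4$, and $t_{2,2}=\tau_{12}\tau_{34}+\tau_{13}\tau_{24}+\tau_{14}\tau_{23}$. Put $t_0=[\cNod_{1234}]$ and $\beta=[\cNod_{12|34}]+[\cNod_{13|24}]+[\cNod_{14|23}]$. Getzler's cycle \cite{Getzler,Pand} is
\[G=12t_{2,2}-4t_2t_3-2t_2t_4+6t_3t_4+t_0(t_3+t_4)-2\beta.\]

\begin{proof}[Proof of part \textup{(4)}]
We compute in $A^*(\Gcal)$. Comparing restrictions to the strata shows that $t_0=12\lambda$, and that $\delta_{ij}\delta_{ih}$ is symmetric in $i,j,h$. Let $\Delta_{22}$ and $\Delta_{31}$ be the sums of the $\delta_P$ over the partitions with these block sizes. Corollary~\ref{cor:restrict} and \eqref{eq:delta} give the following multiples of $\lambda^2$ on $\Tail_P$:
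\[\begin{array}{c|ccccc}
\text{block sizes of }P&1111&211&22&31&4\\\hline
\beta&6&6&12&0&0\\
\Delta_{22}&0&0&1&0&3\\
\Delta_{31}&0&0&0&1&4
\end{array}\]
Hence $\beta=6(\lambda^2+\Delta_{22}-\Delta_{31})$. On the other hand, (R1) and (R2) give
\[\delta_{12}\delta_{34}=\tau_{12}\tau_{34}+t_4(\tau_{12}+\tau_{123}+\tau_{124}-\lambda),\qquad
\delta_{12}\delta_{13}=(\tau_{123}+t_4)(\tau_{12}+\tau_{124}-\lambda).\]
Sum the first over the six choices of a pair in place of $12$. Sum the second over the twelve choices of a pair inside a triple in place of $12\subset123$. The results are
\[2\Delta_{22}=2t_{2,2}+t_4(t_2+3t_3-6\lambda),\qquad
3\Delta_{31}=t_2t_3-3\lambda t_3+t_4(2t_2+3t_3-12\lambda).\]
Therefore $G=12(\Delta_{22}-\Delta_{31})-2\beta=-12\lambda^2$, on $\Gcal$ and hence on $X$.

If $Q=\emptyset$, then $24\lambda^2=[\cEll_{1234}]$ is among the relations (R4), so $2G=0$. Now set every $\tau_B$ to zero in the presentation of $A^*(X)$. In degree $2$ we are left with $\ZZ\lambda^2/(24\lambda^2)$ if $Q=\emptyset$. Otherwise $Q$ contains the one-block partition, and we are left with $\ZZ\lambda^2$. So $G$ has order $2$ in the first case and infinite order in the second.
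\end{proof}

\end{document}
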